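\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage{mathrsfs}

\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbf C}
\newcommand{\Q}{\mathbf Q}
\newcommand{\Qbar}{\overline{\mathbf Q}}
\newcommand{\so}{\mathscr O}
\newcommand{\si}{\mathscr I}
\newcommand{\sll}{\mathscr L}
\newcommand{\sv}{\mathscr V}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Pic}{Pic}
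\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ob}{ob}
\DeclareMathOperator{\ev}{ev}

\begin{document}
\title[Spherical sheaves and the absolute Galois group]{Spherical sheaves on Calabi--Yau threefolds and the absolute Galois group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that, on any given Calabi--Yau threefold over a number field $k$, every algebraic number lies in the field of moduli of some spherical vector bundle. Thus the absolute Galois group of $k$ acts faithfully on the spherical objects of one fixed variety. As an application, we prove that it embeds into the outer automorphism group of the discrete group of derived autoequivalences of that variety.

The construction combines rigid configurations of lines, in the style of von Staudt and Mn\"ev, with a theorem of Voisin on Noether--Lefschetz loci.
\end{abstract}
\maketitle
\tableofcontents

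\section{Introduction}
In this article we determine the smallest field over which all spherical objects, or all derived autoequivalences, of a Calabi--Yau threefold over a number field are defined. It is always the whole of $\Qbar$. The threefold is arbitrary: it is not assumed to be general in moduli, to carry a fibration, or to contain any special curves.

\subsection{Statement of the main result}
By a \emph{Calabi--Yau threefold} we mean a smooth, projective, geometrically connected threefold $X$ with $\omega_X\simeq\so_X$ and $H^1(X,\so_X)=0$. Recall that, over an algebraically closed field, an object $E\in D^b(X)$ is \emph{spherical} if $\Ext^i(E,E)$ has dimension $1$ for $i=0,3$ and vanishes otherwise. Spherical sheaves are the reduced isolated points of moduli spaces of simple sheaves, and so are the simplest objects counted in Donaldson--Thomas theory \cite{Th}. Seidel and Thomas \cite{ST} attached to a spherical object $E$ an autoequivalence $T_E$, the \emph{spherical twist}, which sits in distinguished triangles
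\begin{equation}\label{twist}
\RHom(E,E')\otimes E\to E'\to T_E(E').
\end{equation}

Let $X$ be defined over a number field $k\subset\Qbar$. The group $G_k=\Gal(\Qbar/k)$ acts, with open stabilizers, on the isomorphism classes of objects of $D^b(X_{\Qbar})$ and on the group $\Aut D^b(X_{\Qbar})$. The fixed field of a stabilizer is called the \emph{field of moduli}. Neither spherical objects nor autoequivalences move in families; for the latter see \cite{Ro}. There is therefore no evident source of large fields of moduli.

In comparable situations where the autoequivalences are known, the Galois action factors through a finite group, because the group acted upon is finitely generated. This is so for varieties with ample canonical bundle and $H^1(\so)=0$, by Bondal and Orlov \cite{BO}, and for K3 surfaces of geometric Picard rank one, by Bayer and Bridgeland \cite{BB}. The same holds for the finitely generated groups of autoequivalences of Calabi--Yau threefolds that mirror symmetry associates with monodromy \cite{ST}, \cite{Ho}. We show that the totality of spherical objects behaves in the opposite way.

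\begin{thmx}\label{A}
Let $X$ be a Calabi--Yau threefold over a number field $k$.
\begin{enumerate}
\item For every $\alpha\in\Qbar$ there is a spherical vector bundle on $X_{\Qbar}$ whose field of moduli contains $\alpha$.
\item The group $G_k$ acts faithfully on the set of isomorphism classes of spherical vector bundles on $X_{\Qbar}$.
\end{enumerate}
\end{thmx}

For example, $\Gal(\Qbar/\Q)$ acts faithfully on the spherical bundles of the Fermat quintic.

Faithful Galois actions on discrete sets of geometric origin go back to Belyi \cite{Be}. Easton and Vakil \cite{EV} and Bauer, Catanese and Grunewald \cite{BCG} obtained such actions on components of moduli spaces of surfaces. In those results the variety changes with the algebraic number; here it is fixed. On a fixed threefold, the closest earlier work concerns algebraic cycles. Clemens \cite{Cl} studied rigid rational curves on a general quintic through their ramification over the moduli space. Voisin \cite{V1} used isolated points of Noether--Lefschetz loci on general non-rigid Calabi--Yau threefolds. Over number fields, cycles with growing fields of definition have been used on special varieties by Schoen \cite{Sc} and more recently in \cite{Li}, \cite{SS}. These constructions do not produce a prescribed number field, and we know of no earlier instance of Theorem \ref{A} in the literature.

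\subsection{Construction of the spherical sheaves}
The proof of Theorem \ref{A} has two halves. In the first one we write $\alpha$ into a smooth family of sheaves, and in the second one we remove the parameters of the family.

Let $U=H^0(X,\so(1))$ for a sufficiently ample $\so(1)$. Following von Staudt and Mn\"ev \cite{Mn} (see also \cite{Va}), we build an infinitesimally rigid configuration of two-dimensional subspaces $\ell\subset U$ in which $\alpha$ appears as a cross-ratio. Each $\ell$ cuts out a curve $C_\ell\subset X$. We arrange that no three of the $\ell$ are coplanar. Then the union of the $C_\ell$ is nodal, so it lies on a smooth surface $Y$. Consider the line bundle $M=\so_Y(\sum a_\ell C_\ell)$.

The difficulty is that a deformation of $(Y,M)$ need not preserve the individual curves: it might smooth the nodes and forget $\alpha$. Since $\omega_X$ is trivial, the residue theorem shows that the first-order smoothings lie in the kernel of a certain bilinear form. The second derivatives of the equation of $Y$ at the nodes change this form by arbitrary diagonal terms, so we can make it non-degenerate (Proposition \ref{nodal}). It follows that $(Y,M)$ is a smooth point of its moduli space, on a component that remembers $\alpha$.

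This component has a large dimension $n$. We cut it down by asking $Y$ to pass through $n$ points, and we hold each point in place by three rigid surfaces supplied by a theorem of Voisin. Gluing line bundles on these $3n+1$ surfaces at the $n$ points gives a single sheaf. It is spherical provided there are no extensions among the line bundles, and we achieve this by replacing them by suitable powers.

\subsection{Autoequivalences}
Since a spherical twist determines its spherical sheaf, we obtain the following application.

\begin{thmx}\label{B}
Let $X$ be a Calabi--Yau threefold over a number field $k$.
\begin{enumerate}
\item The homomorphism $G_k\to\Out(\Aut D^b(X_{\Qbar}))$ is injective.
\item For $1\neq\tau\in G_k$, the autoequivalences fixed by $\tau$ form a subgroup of infinite index. Hence no subgroup of finite index is defined over a field $K$ with $k\subset K\subsetneq\Qbar$.
\end{enumerate}
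\end{thmx}

\begin{remark}
We do not classify the spherical objects or the autoequivalences of $X$. We also do not claim that the bundles of Theorem \ref{A} are stable, or that their fields of moduli can be prescribed exactly.
\end{remark}

\subsection{Notation and conventions}
We view $\Qbar$ as a subfield of $\C$. In Sections 2--4, $X$ is a Calabi--Yau threefold over $\C$, with a fixed non-zero holomorphic $3$-form and a very ample line bundle $\so(1)$ of class $H$. By Kodaira vanishing and Serre duality,
\begin{equation}\label{van}
H^1(X,\so(j))=H^2(X,\so(j))=0\qquad\text{for all } j\in\mathbf Z.
\end{equation}
A \emph{surface of degree $d$} is a member of $|\so(d)|$. Serre duality gives $\Ext^i(E,E')^\vee\simeq\Ext^{3-i}(E',E)$. So a sheaf $F$ is spherical as soon as $\Hom(F,F)=\C$ and $\Ext^1(F,F)=0$. We call $E,E'$ \emph{orthogonal} if $\Ext^*(E,E')=0$; this relation is symmetric. ``Open'' refers to the Zariski topology, and ``very general'' means outside a countable union of proper closed subsets. Autoequivalences are exact, linear over the ground field, and taken up to isomorphism.

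\section{Preliminaries}
This section collects what we need about line bundles on smooth surfaces in $X$. We first describe their deformations, then recall Voisin's theorem, and finally show how to make several of them mutually orthogonal.

\subsection{Sheaves on surfaces}
Let $Y=\{s=0\}$ be a smooth surface of degree $d$. Its normal bundle is $\so_Y(d)\simeq\omega_Y$. By \eqref{van}, $Y$ is connected, $H^1(Y,\so_Y)=0$, and the restriction maps $H^0(X,\so(j))\to H^0(Y,\so(j))$ are surjective. A section $u\in H^0(Y,\so(d))$ defines the first-order deformation $s+\eps u=0$ of $Y$. The obstruction to extending a line bundle $M$ to this deformation is a linear map
\[
\ob_M:H^0(Y,\so(d))\to H^2(Y,\so_Y).
\]
Up to a universal non-zero constant, it is the cup product of the Kodaira--Spencer class with $c_1(M)\in H^1(Y,\Omega^1_Y)$. It is additive in $M$ and vanishes for $M=\so_Y(1)$. Its source and target have the same dimension, which is positive.

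\begin{definition}
A \emph{pair} of degree $d$ consists of a smooth surface $i:Y\hookrightarrow X$ of even degree $d$ and a line bundle $M$ on $Y$ with $M\cdot H=0$. We set
\[
E(Y,M):=i_*M(d/2),\qquad T(Y,M):=\ker\ob_M .
\]
The pair is \emph{rigid} if $T(Y,M)=0$.
\end{definition}

We have $T(Y,M^m)=T(Y,M)$ for $m\neq0$. If the pair is rigid, then $M$ is not numerically trivial.

\begin{lemma}\label{ext}
Let $(Y,M)$, $(Y',M')$ be pairs of degrees $d,d'$, with sheaves $E,E'$.
\begin{enumerate}
\item We have $\Hom(E,E)=\C$, and the natural map $\Ext^1(E,E)\to H^0(Y,\so(d))$ is an isomorphism onto $T(Y,M)$.
\item If $\Gamma=Y\cap Y'$ is a smooth curve, of genus $g$, then
\[
\Ext^q(E',E)\simeq H^{q-1}(\Gamma,\xi\otimes M),\qquad \xi:=M'^{-1}((d+d')/2)|_\Gamma ,
\]
where $\deg\xi=g-1$ and $\deg M|_\Gamma=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Locally $E\simeq\so_X/(s)$. A first-order deformation of $E$ is therefore a line bundle on a first-order deformation of $Y$. As $H^1(Y,\so_Y)=0$, this gives (1). For (2), adjunction gives
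\[
\RHom_X(E',E)=\RHom_Y(M'(d'/2)|_\Gamma,M(d/2)),
\]
and $\Gamma$ is a divisor in $Y$ with normal bundle $\so_\Gamma(d')$. The degrees follow from $\omega_\Gamma=\so_\Gamma(d+d')$ and $M\cdot H=M'\cdot H=0$.
\end{proof}

\subsection{Rigid pairs}
The following infinitesimal result is the basis of Voisin's proof of the integral Hodge conjecture for Calabi--Yau threefolds.

\begin{theorem}[Voisin \cite{V3}; see also \cite{V1}, \cite{To}]\label{voisin}
Let $A$ be an ample line bundle on $X$. There are an integer $j\geq1$, a smooth surface $Y\in|A^{j}|$, and a class $\lambda\in H^1(Y,\Omega^1_Y)$ such that the map
\[
\overline\nabla\lambda:H^0(Y,N_{Y/X})\to H^2(Y,\so_Y),
\]
given by the cup product of $\lambda$ with the Kodaira--Spencer class, is surjective.
\end{theorem}

\begin{corollary}\label{dense}
There is an even integer $e\geq4$ such that the surfaces underlying rigid pairs of degree $e$ are Zariski dense in $|\so(e)|$.
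\end{corollary}
\begin{proof}
This is Green's density argument \cite[Section 5.3]{V2}. Take $A=\so(4)$ and $e=4j$. The smooth surfaces $Y$ that admit a class $\lambda$ as in Theorem \ref{voisin} form an open set. So we can choose $Y$ in any given non-empty open subset $\Omega\subset|\so(e)|$. Surjectivity of $\overline\nabla\lambda$ is an open condition on $\lambda$, so we can take $\lambda$ real.

Over a small ball around $Y$ in $\Omega$, parallel transport maps the total space of the bundle of real $(1,1)$-classes to $H^2(Y,\mathbf R)$. This map is a submersion at $(Y,\lambda)$, because $\overline\nabla\lambda$ is surjective. Hence there are points $(Y',\lambda')$ arbitrarily close to $(Y,\lambda)$ with $\lambda'$ rational of type $(1,1)$. A multiple of $\lambda'$ is the class of a line bundle $M'$, and $\ob_{M'}$ is surjective, hence bijective. Finally, replace $M'$ by $M'^{a}(b)$, with $a>0$ and $b$ chosen so that its intersection number with $H$ is zero.
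\end{proof}

We fix such an integer $e$ for the given $\so(1)$.

\subsection{Orthogonality}
Lemma \ref{ext} reduces orthogonality to avoiding theta divisors. In this subsection we show that the powers of a line bundle can avoid several of them at once.

\begin{definition}
Let $(Y,M)$ be a pair. A tuple $(Y_1,\dots,Y_r)\in|\so(e)|^r$ is \emph{admissible} for $(Y,M)$ if each $\Gamma_i=Y\cap Y_i$ is a smooth curve and the following holds. For all line bundles $\xi_i$ on $\Gamma_i$ of degree $g(\Gamma_i)-1$ there is an $m\geq1$ such that
\[
H^*(\Gamma_i,\xi_i\otimes M^m)=0,\qquad i=1,\dots,r .
\]
\end{definition}

\begin{lemma}\label{adm}
\begin{enumerate}
\item Admissibility is an open condition in algebraic families of data $(Y,M,Y_1,\dots,Y_r)$.
\item Suppose that $M$ is not numerically trivial. There is a countable union of proper closed subsets of $|\so(e)|$ such that every tuple whose members lie outside it is admissible for $(Y,M)$.
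\end{enumerate}
\end{lemma}
\begin{proof}
For (1), we may assume that all the $\Gamma_i$ are smooth. The product of the relative schemes $\Pic^{g-1}(\Gamma_i)$ is proper over the base. Let $D_N$ be its closed subset of those $(\xi_i)$ for which no $m\leq N$ has the required property. Over an admissible point the fibres of the $D_N$ decrease and have empty intersection, so one of them is empty. By properness it is empty over a neighbourhood.

For (2), let $\Gamma\in|\so_Y(e)|$ be very general. We claim that its Jacobian is simple and that $M|_\Gamma$ has infinite order. Since $H^1(Y,\Q)=0$, all of $H^1(\Gamma,\Q)$ is vanishing cohomology, and the monodromy group is Zariski dense in the symplectic group \cite[4.4.1]{De}. A Hodge substructure of a very general fibre is stable under a subgroup of finite index of the monodromy group. So the Jacobian is simple.

If the second assertion were false, there would be a $q\geq 1$ such that $M^q$ is trivial on every smooth $\Gamma$. Take a Lefschetz pencil $\widetilde Y\to\mathbf P^1$ in $|\so_Y(e)|$. Its fibres are irreducible. Indeed, the components of a reducible fibre would satisfy $\Gamma'\cdot\Gamma''=1$, $\Gamma'^2=eH\cdot\Gamma'-1\geq2$, and likewise $\Gamma''^2\geq 2$, against the Hodge index theorem. The pullback of $M^q$ to $\widetilde Y$ is trivial on the generic fibre, so it comes from $\mathbf P^1$. It has degree zero on an exceptional curve, which is a section. So it is trivial, a contradiction. This proves the claim.

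Suppose now that all the $\Gamma_i$ have these two properties, and let $J_i$ be their Jacobians. Let $A$ be the identity component of the Zariski closure of the subgroup of $\prod J_i$ generated by $(M|_{\Gamma_i})_i$. Then $A$ surjects onto every $J_i$, and the positive powers of $M$ that lie in $A$ are dense in $A$. Given the $\xi_i$, the translates of the theta divisors by $\xi_i^{-1}$ pull back to proper closed subsets of $A$. Since $A$ is irreducible, some positive power of $M$ avoids all of them.
\end{proof}

\section{Noether--Lefschetz loci and algebraic numbers}
In this section we construct, for a given algebraic number $\alpha\neq 0,1$, a family of pairs that accounts for all first-order deformations of its members and from which $\alpha$ can be recovered.

\subsection{Configurations of lines}
Let $U$ be a finite-dimensional complex vector space. Subspaces of dimension $1$ and $2$ will be called \emph{points} and \emph{lines}. A \emph{motion} of a finite set of lines $\sll$ is a family of maps $\varphi_\ell\in\Hom(\ell,U/\ell)$, $\ell\in\sll$, such that
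\[
\varphi_\ell(f)\equiv\varphi_{\ell'}(f)\pmod{\ell+\ell'}\qquad\text{whenever } f\in\ell\cap\ell' .
\]
The motion is \emph{trivial} if it is induced by an endomorphism of $U$.

\begin{proposition}\label{lines}
If $\dim U$ is large enough in terms of $\alpha$, there is a finite set $\sll$ of at least three lines in $U$ such that
\begin{enumerate}
\item any three distinct lines of $\sll$ span a space of dimension at least $4$;
\item every motion of $\sll$ is trivial;
\item there are four collinear points with cross-ratio $\alpha$, each of which is the intersection of two lines of $\sll$.
\end{enumerate}
\end{proposition}
\begin{proof}
Put $R=\C[\eps]/(\eps^2)$. A deformation of a subspace of $U$ is a direct summand of $U\otimes R$ that lifts it.

\smallskip\noindent
\textbf{Step 1: a plane configuration.}
Let $c_0t^n+\dots+c_n$ be the minimal polynomial of $\alpha$, scaled to have integer coefficients. Put $h_j=c_0\alpha^j+\dots+c_j$. Let $S\subset\C$ consist of $\alpha$, of $h_0,\dots,h_n$, and of the integers of absolute value at most $\max|c_j|$. In a subspace $U_0=\C^3$ of $U$ consider the set $P$ of points
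\[
(s:t:1),\qquad (1:s:0),\qquad (0:1:0)\qquad (s,t\in S).
\]
Suppose that these points are deformed so that every collinear triple remains collinear. We claim that the deformation is induced by an automorphism of $U\otimes R$ congruent to the identity.

We may assume that the three coordinate points do not move. Then $(s:0:1)$ and $(0:t:1)$ move to points $(\tilde s:0:1)$ and $(0:\hat t:1)$, and consequently $(s:t:1)$ moves to $(\tilde s:\hat t:1)$. After a diagonal change of coordinates, $\tilde1=\hat1=1$. The points of the diagonal show that $\hat s=\tilde s$. The point $(1:s:0)$ lies on the line at infinity and on the line through $(0:0:1)$ and $(1:s:1)$, so it moves to $(1:\tilde s:0)$.

If $s,t,u,st+u\in S$ and $t\neq 0$, the collinear triple $(0:u:1)$, $(t:st+u:1)$, $(1:s:0)$ gives
\[
\widetilde{st+u}=\tilde s\,\tilde t+\tilde u .
\]
Taking $s=t=1$, we see that the integers of absolute value at most $\max|c_j|$ do not move. Taking $(s,t,u)=(h_{j-1},\alpha,c_j)$, we get $\tilde h_j=c_0\tilde\alpha^j+\dots+c_j$. Since $h_n=0$ and $\alpha$ is a simple root, $\tilde\alpha=\alpha$. So no point moves, and the claim is proved.

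\smallskip\noindent
\textbf{Step 2: heptagons.}
For each collinear triple of distinct points of $P$, choose vectors $x,y,z$ spanning them, with $x+y+z=0$. We attach to the triple \emph{two} heptagons. Each heptagon $G$ uses a new subspace $U_G\subset U$ with basis $r_0,r_1,r_2$, and the sum of $U_0$ and all the $U_G$ is taken to be direct. Put
\[
(w_1,\dots,w_7)=(x,\ r_1,\ y,\ r_2,\ z,\ -r_1,\ -r_2),\qquad p_0=r_0,\quad p_i=p_{i-1}+w_i ,
\]
so that $p_7=p_0$. The sides of $G$ are the seven distinct lines $\ell_i=\langle p_{i-1},w_i\rangle$. Let $\sll$ be the set of all sides of all heptagons. Call the points spanned by the $p_i$ and the $w_i$ \emph{marked}. They include $P$, and each of them lies on at least two lines of $\sll$. In particular, (3) holds for $(0:0:1)$, $(1:0:1)$, $(1:0:0)$, $(\alpha:0:1)$.

Let us check (1). If the three lines do not belong to one heptagon, some heptagon $G$ contains exactly one of them. This line has a non-zero projection to $U_G$, so it is not in the span of the other two.

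Suppose that three sides of one heptagon span a space of dimension $3$. View them as affine lines, with directions $w_i$, in the affine space where the coefficient of $r_0$ is $1$. They lie in an affine plane. So either they are $\ell_1,\ell_3,\ell_5$, or two of them are parallel. The first case is impossible, since these sides lie in different cosets of $\langle x,y\rangle$. In the second case the parallel sides are $\ell_2,\ell_6$ or $\ell_4,\ell_7$. The plane then has direction $\langle r_1,r_2-x\rangle$ or $\langle r_2,r_1-z\rangle$, and it contains no third side.

\smallskip\noindent
\textbf{Step 3: rigidity.}
Let $(\varphi_\ell)$ be a motion. Let $f$ span a marked point, and let $\ell,\ell'\in\sll$ be two lines through it. There is a vector $\dot f$ congruent to $\varphi_\ell(f)$ modulo $\ell$ and to $\varphi_{\ell'}(f)$ modulo $\ell'$. For any third line $\ell''\in\sll$ through $f$, the difference $\dot f-\varphi_{\ell''}(f)$ lies in $(\ell+\ell'')\cap(\ell'+\ell'')$, which is $\ell''$ by (1). So $f+\eps\dot f$ lies on the deformations of all lines of $\sll$ through $f$. We choose $\dot f$ to depend linearly on $f$ on each marked point.

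In a heptagon $G$ we have $\dot p_i-\dot p_{i-1}-\dot w_i\in\ell_i$. Summing over $i$ gives
\[
\dot x+\dot y+\dot z\in\langle x,y\rangle+U_G .
\]
Since two heptagons are attached to the triple, $\dot x+\dot y+\dot z\in\langle x,y\rangle$. This says that the triple remains collinear. By Step 1, after subtracting a trivial motion we may assume that the points of $P$ do not move. After subtracting the motion induced by an endomorphism that vanishes on $U_0$, we may also assume that no point $\langle r_j\rangle$ moves.

The deformed vertices of $G$ are now spanned by vectors $\tilde p_0=r_0$ and $\tilde p_i=\tilde p_{i-1}+(1+\eps b_i)w_i$, with $b_i\in\C$. The heptagon closes up, so $\sum b_iw_i=0$. Hence $b_1=b_3=b_5$, $b_2=b_6$ and $b_4=b_7$. This deformation is induced by the automorphism that fixes $U_0$ and multiplies $r_0,r_1,r_2$ by
\[
1-\eps b_1,\qquad 1+\eps(b_2-b_1),\qquad 1+\eps(b_4-b_1).
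\]
These automorphisms can be chosen independently for the different heptagons. This proves (2).
\end{proof}

\subsection{Surfaces through a nodal curve}
The next proposition says that, for suitable weights and a suitable surface, a weighted sum of curves can only deform if all its components do.

\begin{proposition}\label{nodal}
Let $C=C_1\cup\dots\cup C_t\subset X$, $t\geq3$, be a reduced curve whose irreducible components $C_i$ are smooth and whose singular points are ordinary nodes. Let $N_i$ be the normal bundle of $C_i$ in $X$. For every sufficiently large $d$ there are a smooth surface $Y=\{s=0\}\supset C$ of degree $d$ and distinct non-zero integers $a_i$, with $\sum a_i=0$, that have the following property. If $M=\so_Y(\sum a_iC_i)$ and $u\in\ker\ob_M$, then
\[
u|_{C_i}=ds(v_i)\qquad\text{for some } v_i\in H^0(C_i,N_i),\quad i=1,\dots,t .
\]
\end{proposition}
\begin{proof}
\textbf{Step 1: choices.}
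Let $\Sigma$ be the set of nodes. For $x\in\Sigma$, put $\sigma_{ix}=1$ for one of the components through $x$, $\sigma_{ix}=-1$ for the other, and $\sigma_{ix}=0$ if $x\notin C_i$. Trivialize $\so(1)$ near $x$, and choose formal coordinates $y_1,y_2,y_3$ at $x$ such that $\si_C=(y_3,y_1y_2)$.

For large $d$, we have $H^1(X,\si_C(d))=0$ and $\si_C(d)$ is globally generated. A general section $s_0$ of $\si_C(d)$ then defines a smooth surface. Indeed, it is smooth away from $C$ by Bertini's theorem. It is smooth along $C\setminus\Sigma$, because a general section of a globally generated bundle of rank $2$ on a curve has no zeros. It is smooth at the nodes, because $y_3\in\si_C$. For large $d$ there are also sections $s_x\in H^0(X,\si_C(d))$ that are congruent to $y_1y_2$ modulo $\mathfrak m_x^3$ and vanish to order at least $3$ at the other nodes. We will take
\[
s=s_0+\sum_{x\in\Sigma}\kappa_xs_x
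\]
for a general $\kappa\in\C^\Sigma$. The surface $Y$ is then smooth, and $ds=ds_0$ at every node.

The $3$-form identifies $\det N_i$ with $\omega_{C_i}$. For a node $x\in C_i$, let $\pi_{ix}\in N_i(x)/N_i$ be the polar part characterized by
\begin{equation}\label{polar}
\Res_x(\pi_{ix}\wedge w)=ds_0(w)(x)
\end{equation}
for all local sections $w$ of $N_i$. It does not depend on $\kappa$. At $x$, the covector $ds_0$ is a non-zero multiple of $dy_3$. So, if $C_i$ is the $y_1$-axis, then $\pi_{ix}$ is a non-zero multiple of $y_1^{-1}\partial/\partial y_2$, while $ds_x=y_1dy_2+O(y_1^2)$ along $C_i$. It follows that
\[
\rho_{ix}:=ds_x(\pi_{ix})(x)\neq0 .
\]
Choose distinct non-zero integers $a_i$, with sum zero, such that
\[
\rho_x:=\sum_{i:\,x\in C_i}\rho_{ix}/a_i\neq0\qquad\text{for all }x\in\Sigma .
\]
This is possible. We only have to avoid finitely many hyperplanes, each involving at most two coordinates, and $t\geq3$.

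\smallskip\noindent
\textbf{Step 2: a bilinear form.}
Let $\sv$ be the vector space of the $(c,v)$, where $c\in\C^\Sigma$ and $v=(v_i)$ is a family of rational sections of the $N_i$ that are regular outside $\Sigma$ and have polar parts $\sigma_{ix}c_xa_i^{-1}\pi_{ix}$ at the nodes. The sections $ds_0(v_i)$ are regular, since $ds_0$ kills the direction of each pole. Put
\[
\mu_x(v)=\sum_i\sigma_{ix}\,ds_0(v_i)(x).
\]
Let $W\subset\C^\Sigma$ be the image of $\sv$. For $(c,v)\in\sv$ and regular sections $w_i\in H^0(C_i,N_i)$, apply the residue theorem to the forms $a_i\,v_i\wedge w_i$ and sum over $i$. By \eqref{polar} we obtain
\[
\sum_xc_x\mu_x(w)=0 .
\]
Therefore the formula
\[
B(c,c')=\sum_xc'_x\mu_x(v),\qquad (c,v)\in\sv,\quad c'\in W,
\]
does not depend on the choice of $v$ above $c$. It defines a bilinear form on $W$, independent of $\kappa$. Put
\[
B_\kappa(c,c')=B(c,c')+\sum_x\kappa_x\rho_xc_xc'_x .
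\]
Choose $\Sigma'\subset\Sigma$ such that the coordinates $c_x$, $x\in\Sigma'$, form a basis of $W^\vee$. If $\kappa$ is supported on $\Sigma'$, then in these coordinates the top term of $\det B_\kappa$ is $\prod_{x\in\Sigma'}\kappa_x\rho_x$. So $B_\kappa$ is non-degenerate for general $\kappa$. We fix such a $\kappa$, with $Y$ smooth.

\smallskip\noindent
\textbf{Step 3: the kernel of $\ob_M$.}
Consider the exact sequence
\[
0\to N_{C_i/Y}\to N_i\xrightarrow{\,ds\,}\so_{C_i}(d)\to0 .
\]
The wedge product identifies $N_{C_i/Y}$ with $\omega_{C_i}(-d)$. So the boundary map takes the form
\[
\partial_i:H^0(C_i,\so(d))\to H^1(C_i,N_{C_i/Y})=H^0(C_i,\so(d))^\vee .
\]
The class $\partial_i(u|_{C_i})$ is the obstruction to extending $C_i$ to the deformation of $Y$ defined by $u$. The semiregularity map $H^1(C_i,N_{C_i/Y})\to H^2(Y,\so_Y)$ sends it to the obstruction to extending $\so_Y(C_i)$, and this map is Serre dual to the restriction $H^0(Y,\so(d))\to H^0(C_i,\so(d))$; see \cite[Section 1]{Bl}. These identifications hold up to signs that do not depend on $i$.

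Let $u\in\ker\ob_M$. Then the functional $(a_i\partial_i(u|_{C_i}))_i$ on $\bigoplus_i H^0(C_i,\so(d))$ vanishes on the image of $H^0(X,\so(d))$. As $H^1(X,\si_C(d))=0$, this image consists of all families of sections that agree at the nodes. So there is a $c\in\C^\Sigma$ with
\[
a_i\,\partial_i(u|_{C_i})=\sum_x\sigma_{ix}c_x\ev_x\qquad\text{for all } i,
\]
where $\ev_x$ is evaluation at $x$. The polar part $\pi_{ix}$ belongs to the subbundle $N_{C_i/Y}$, and by \eqref{polar} its class in $H^1(C_i,N_{C_i/Y})$ is $\ev_x$, up to a universal sign. Hence $u|_{C_i}$ lifts to a rational section of $N_i$ with the corresponding polar parts. That is, after changing the sign of $c$ if necessary, there is a $(c,v)\in\sv$ with $u|_{C_i}=ds(v_i)$ for all $i$.

Evaluating at a node $x\in C_i$, we find
\[
u(x)=ds_0(v_i)(x)+\kappa_x\sigma_{ix}c_x\rho_{ix}/a_i .
\]
The left side is the same for the two components through $x$. Taking the difference gives $\mu_x(v)+\kappa_x\rho_xc_x=0$. Hence $B_\kappa(c,c')=0$ for all $c'\in W$. So $c=0$, and the $v_i$ are regular.
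\end{proof}

\begin{remark}
Noether--Lefschetz loci of weighted sums of curves were studied in $\mathbf P^3$ by Maclean \cite{Ma}, who showed that they can be non-reduced already for two incident lines. In the proof above, the triviality of $\omega_X$ enters through the residue theorem.
\end{remark}

\subsection{A complete family}
Let $(Y_z,M_z)_{z\in Z}$ be an algebraic family of pairs of degree $d$ over a smooth irreducible variety $Z$. The characteristic map $T_zZ\to H^0(Y_z,\so(d))$ takes values in $T(Y_z,M_z)$. We call the family \emph{complete} if its image is all of $T(Y_z,M_z)$ for every $z$.

Take $U=H^0(X,\so(1))$, with $\so(1)$ so ample that Proposition \ref{lines} applies. For a line $\ell\subset U$ let $C_\ell\subset X$ be the zero scheme of its sections. Suppose that $C_\ell$ is a smooth curve. Then the Koszul resolution and \eqref{van} show that $C_\ell$ is connected and that
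\begin{equation}\label{koszul}
H^0(X,\si_{C_\ell}(1))=\ell,\qquad H^0(C_\ell,N_{C_\ell/X})=\Hom(\ell,U/\ell).
\end{equation}
Here a normal field $v$ corresponds to the map $f\mapsto df(v)$. In the same way, if $f_1,f_2,f_3\in U$ cut out a finite reduced scheme, then the elements of $U$ that vanish on it form the space $\langle f_1,f_2,f_3\rangle$.

\begin{lemma}\label{indep}
On a smooth surface $Y$ of degree $d$, any set of at most $d-2$ distinct smooth curves of the form $C_\ell$ is linearly independent modulo numerical equivalence.
\end{lemma}
\begin{proof}
Put $h=H^3$. By adjunction $C_\ell^2=(2-d)h$. If $\ell'\neq\ell$, some member of $|\so_Y(1)|$ contains $C_\ell$ but not $C_{\ell'}$. Hence $0\leq C_\ell\cdot C_{\ell'}\leq h$. The intersection matrix is thus strictly diagonally dominant.
\end{proof}

\begin{proposition}\label{family}
Let $\sll$ be as in Proposition \ref{lines}. For every sufficiently large even $d$ there are distinct non-zero integers $(a_\ell)_{\ell\in\sll}$ and a non-empty complete family of pairs of degree $d$, all of whose members have the form
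\[
\Big(Y,\ \so_Y\big(\textstyle\sum_{\ell}a_\ell C_{g\ell}\big)\Big),
\]
where $g\in\GL(U)$ and the $C_{g\ell}$ are smooth curves on $Y$.
\end{proposition}
\begin{proof}
The group $\GL(U)$ acts transitively on the subspaces of a given dimension. Let $V$ be a sum of at most three lines of $\sll$. By Bertini's theorem, for $g$ in a dense open subset $G^\circ\subset\GL(U)$, the zero scheme of $gV$ is smooth of codimension $\dim V$, and empty if $\dim V\geq4$. By Proposition \ref{lines}(1), the curve $C_g=\bigcup_\ell C_{g\ell}$ then has smooth components and only ordinary nodes.

Shrink $G^\circ$ so that the reduced curves $C_g$ form a flat family, and replace $\sll$ by a translate so that $1\in G^\circ$. Let $C$ be the curve corresponding to $g=1$. For large even $d$, apply Proposition \ref{nodal} to $C$. We obtain $Y=\{s=0\}$, the integers $a_\ell$, and $M$. All the $C_\ell$ have the same degree, so $M\cdot H=0$.

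Shrink $G^\circ$ around $1$ so that $H^1(X,\si_{C_g}(d))=0$ for all $g\in G^\circ$. The $(g,Y')$, with $Y'\supset C_g$ a smooth surface of degree $d$, form an open subset $Z$ of a projective bundle over $G^\circ$. It carries a family of pairs of the stated form. We will show that the characteristic map is onto $T(Y,M)$ at $z=(1,Y)$. This suffices. Indeed, the rank of the characteristic map is lower semicontinuous and $\dim T(Y_z,M_z)$ is upper semicontinuous, so we can then replace $Z$ by a neighbourhood of $z$.

Let $u\in T(Y,M)$, and write $u|_{C_\ell}=ds(v_\ell)$ as in Proposition \ref{nodal}. Let $\varphi_\ell$ correspond to $v_\ell$ under \eqref{koszul}. Suppose that $\ell=\langle f_1,f_2\rangle$ and $\ell'=\langle f_1,f_3\rangle$ are distinct lines of $\sll$. At a point $x\in C_\ell\cap C_{\ell'}$, the tangent lines of the two curves span the kernel of $df_1$. So $ds$ is a non-zero multiple of $df_1$ at $x$. From $ds(v_\ell)(x)=u(x)=ds(v_{\ell'})(x)$ we deduce that $\varphi_\ell(f_1)-\varphi_{\ell'}(f_1)$ vanishes at $x$. This holds at all points of the reduced scheme $f_1=f_2=f_3=0$, so
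\[
\varphi_\ell(f_1)\equiv\varphi_{\ell'}(f_1)\pmod{\ell+\ell'} .
\]
Thus $(\varphi_\ell)$ is a motion. By Proposition \ref{lines}(2) it is induced by an endomorphism of $U$, that is, by a tangent vector to $G^\circ$ at $1$.

Lift this vector to $T_zZ$, and let $u'$ be its image under the characteristic map. Then $u'|_{C_\ell}=ds(v_\ell)$ for all $\ell$. So $u-u'$ vanishes on $C$ and comes from $H^0(X,\si_C(d))$. It is therefore the image of a vector tangent to the fibre of $Z\to G^\circ$.
\end{proof}

\section{Spherical sheaves}
In this section we show that a member of a complete family of pairs can be made part of a spherical sheaf.

\subsection{Gluing at points}
For $j\geq1$ put $I_j=\{3j-2,3j-1,3j\}$.

\begin{lemma}\label{glue}
Let $(Y_i,M_i)$, $0\leq i\leq3n$, be pairs, with $Y_0$ of degree $d$. Let $x_1,\dots,x_n\in Y_0$ be distinct points. Assume that
\begin{enumerate}
\item the sheaves $E_i=E(Y_i,M_i)$ are pairwise orthogonal, and $(Y_i,M_i)$ is rigid for $i\geq1$;
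\item for $i\geq1$, we have $x_j\in Y_i$ if and only if $i\in I_j$, and the three surfaces $Y_i$, $i\in I_j$, meet transversally at $x_j$;
\item the evaluation map $T(Y_0,M_0)\to\bigoplus_j\so(d)|_{x_j}$ is bijective.
\end{enumerate}
Put $E=\bigoplus_iE_i$ and $Q=\bigoplus_j\so_{x_j}$. Let $a:E\to Q$ be a map whose component $E_i\to\so_{x_j}$ is non-zero whenever $x_j\in Y_i$. Then $F=\ker a$ is spherical.
\end{lemma}
\begin{proof}
The map $a$ is surjective, so $F$ is quasi-isomorphic to the complex $E\to Q$. This gives a spectral sequence converging to $\Ext^{p+q}(F,F)$. The $q$-th row of its first page is the complex
\[
\Ext^q(Q,E)\to\Ext^q(E,E)\oplus\Ext^q(Q,Q)\to\Ext^q(E,Q),
\]
placed in the columns $p=-1,0,1$, whose maps are compositions with $a$, up to sign.

Let $s_i$ be the equation of $Y_i$. For $x\in Y_i$, the local resolution of $E_i$ by multiplication by $s_i$ shows that $\Ext^q(E_i,\so_x)$ vanishes for $q\geq2$, has dimension one for $q=0$, and for $q=1$ equals $\Hom(E_i,\so_x)\otimes N_{Y_i/X}|_x$. By Serre duality, $\Ext^q(Q,E)=0$ for $q\leq1$.

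Consider the graph whose vertices are the $Y_i$ and the $x_j$ and whose edges are the incidences. By (2) it is a tree. The row $q=0$ is its cochain complex. So this row has cohomology $\C$ at $p=0$ and $0$ at $p=1$.

By (1) and Lemma \ref{ext}, the row $q=1$ is a map
\[
T(Y_0,M_0)\oplus\bigoplus_jT_{x_j}X\longrightarrow\bigoplus_j\Big(N_{Y_0/X}|_{x_j}\oplus\bigoplus_{i\in I_j}N_{Y_i/X}|_{x_j}\Big).
\]
Up to signs, it sends $(u,(w_j))$ to the element with components $u(x_j)\pm ds_0(w_j)$ and $ds_i(w_j)$, $i\in I_j$. It is bijective by (2) and (3). The row $q=2$ is Serre dual to the row $q=1$, so it is exact too. Hence $\Hom(F,F)=\C$ and $\Ext^1(F,F)=0$.
\end{proof}

\subsection{Rigidification of a complete family}
It remains to realize the hypotheses of Lemma \ref{glue}.

\begin{proposition}\label{rigidify}
Let $(Y_z,M_z)_{z\in Z}$ be a non-empty complete family of pairs such that no $M_z$ is numerically trivial. Then there are $z\in Z$, an integer $m\geq1$, and an exact sequence
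\[
0\to F\to E(Y_z,M_z^m)\oplus E'\to Q\to0
\]
in which $F$ is spherical, $Q$ has finite length, and $E'$ is a direct sum of sheaves attached to pairs of degree $e$.
\end{proposition}
\begin{proof}
Shrinking $Z$, we may assume that $n=\dim T(Y_z,M_z)$ is constant. If $n=0$, take $F=E(Y_z,M_z)$. Otherwise put $r=3n$, and let $\mathscr Z$ be the variety of tuples
\[
(z,x_1,\dots,x_n,Y_1,\dots,Y_r),\qquad x_j\in Y_z,\quad Y_i\in|\so(e)|,\quad x_j\in Y_i\ \text{ for } i\in I_j .
\]
It is a tower of projective bundles over a fibre power of the family of surfaces, so it is smooth and irreducible. Consider the following conditions, in which $Y_0=Y_z$.
\begin{itemize}
\item[(a)] The $Y_i$ are smooth and pairwise transversal, the $x_j$ are distinct, and condition (2) of Lemma \ref{glue} holds.
\item[(b)] Condition (3) of Lemma \ref{glue} holds for $(Y_z,M_z)$.
\item[(c)] The tuple $(Y_1,\dots,Y_r)$ is admissible for $(Y_z,M_z)$.
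\end{itemize}
Each of them holds on a non-empty open subset of $\mathscr Z$. For (a), this follows from the very ampleness of $\so(e)$. For (b), note that $T(Y_z,M_z)$ is an $n$-dimensional space of sections of a line bundle on an irreducible surface, so $n$ general points impose independent conditions on it. For (c), fix $z$. The fibre of $\mathscr Z$ over $z$ is irreducible, and each of its $r$ projections to $|\so(e)|$ is surjective. By Lemma \ref{adm}(2), a very general point of this fibre satisfies (c), and by Lemma \ref{adm}(1) the condition is open.

Let $\mathscr Z^\circ$ be the dense open subset where (a), (b), (c) hold. The projection $\mathscr Z^\circ\to|\so(e)|^r$ is a submersion. Indeed, given first-order deformations of $Y_1,\dots,Y_r$, the points $x_j$ can follow them, by (a). The surface $Y_z$ can then follow the points, by (b) and completeness. So the image of $\mathscr Z^\circ$ contains a non-empty open set $\Omega_1$.

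We now choose rigid pairs $(Y_1,M_1),\dots,(Y_r,M_r)$ in turn. Suppose that we have chosen the first $i-1$ of them and a non-empty open set $\Omega_i\subset|\so(e)|^{r-i+1}$ of allowed values of $(Y_i,\dots,Y_r)$. By Corollary \ref{dense}, there is a rigid pair $(Y_i,M_i)$ over which the fibre of $\Omega_i$ is non-empty. Let $\Omega_{i+1}$ be the set of tuples in this fibre that are admissible for $(Y_i,M_i)$. It is open and non-empty by Lemma \ref{adm}.

At the end we have $(Y_1,\dots,Y_r)\in\Omega_1$. Lift it to a point of $\mathscr Z^\circ$ and put $(Y_0,M_0)=(Y_z,M_z)$. For every $0\leq i<r$, the tuple $(Y_{i+1},\dots,Y_r)$ is admissible for $(Y_i,M_i)$.

Finally we choose exponents, in the opposite order. Put $m_r=1$. Given $m_{i+1},\dots,m_r$, admissibility and Lemma \ref{ext}(2) provide an $m_i\geq1$ such that $E(Y_i,M_i^{m_i})$ is orthogonal to $E(Y_j,M_j^{m_j})$ for all $j>i$. Passing to powers does not change the spaces $T(Y_i,M_i)$. So Lemma \ref{glue} applies to the pairs $(Y_i,M_i^{m_i})$.
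\end{proof}

\section{The Galois action}
In this section we recover $\alpha$ from the spherical sheaf and prove the theorems of the introduction. We write ${}^\tau F$ for the conjugate of $F$ by a field automorphism $\tau$.

\subsection{Fields of moduli}
We first treat an arbitrary ground field contained in $\C$.

\begin{theorem}\label{main}
Let $X$ be a Calabi--Yau threefold over a subfield $k\subset\C$, and let $\alpha\in\Qbar$. There is a spherical vector bundle $F$ on $X_\C$ such that every $\tau\in\Aut(\C/k)$ with ${}^\tau F\simeq F$ fixes $\alpha$.
\end{theorem}
\begin{proof}
If $\alpha\in\Q$, take $F=\so$. Otherwise choose $\so(1)$ defined over $k$ and so ample that Proposition \ref{lines} gives a configuration $\sll$ in $U=H^0(X_\C,\so(1))$. Apply Proposition \ref{family} with $d>e$ and $d\geq2|\sll|+2$. By Lemma \ref{indep}, the line bundles of the resulting family are not numerically trivial. Proposition \ref{rigidify} gives a spherical sheaf $F$, of finite colength in
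\[
E=E(Y,M^m)\oplus E',\qquad M=\so_Y\big(\textstyle\sum_\ell a_\ell C_{g\ell}\big).
\]

Suppose that ${}^\tau F\simeq F$. Then ${}^\tau E$ and $E$ are isomorphic outside a finite set. Both have depth $2$ at the closed points of their supports, so the isomorphism extends to $X_\C$. The surface $Y$ is the only component of degree $d$ of the support. Hence ${}^\tau Y=Y$. There are no non-zero maps between summands supported on different surfaces, so ${}^\tau M^m\simeq M^m$. Therefore the divisors
\[
\sum_\ell a_\ell C_{\tau(g\ell)}\qquad\text{and}\qquad\sum_\ell a_\ell C_{g\ell}
\]
on $Y$ are numerically equivalent. Together they involve at most $2|\sll|$ curves, so they are equal by Lemma \ref{indep}. The $a_\ell$ are distinct and non-zero, and a curve determines its line by \eqref{koszul}. So $\tau(g\ell)=g\ell$ for all $\ell\in\sll$. Hence $\tau$ fixes the translates by $g$ of the four points of Proposition \ref{lines}(3), and with them their cross-ratio $\alpha$.

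It remains to make $F$ locally free. The line bundles $\so(-j)$ are spherical. For large $j$, the triangle \eqref{twist} shows that $T_{\so(-j)}(F)[-1]$ is the kernel of the surjection $H^0(F(j))\otimes\so(-j)\to F$. Three such steps give a locally free sheaf. It is the image of $F$ under an autoequivalence defined over $k$. So it is spherical and has the same stabilizer as $F$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Simple sheaves on $X$ are parametrized by an algebraic space locally of finite type over $k$, whose tangent space at a sheaf $F$ is $\Ext^1(F,F)$ \cite{AK}. The bundle of Theorem \ref{main} is thus an isolated point, and it descends to a spherical bundle on $X_{\Qbar}$. Every element of $G_k$ extends to $\C$. This gives (1), and (2) follows from (1).
\end{proof}

\subsection{Autoequivalences}
We now work over $\Qbar$. Recall that $T_E(E)\simeq E[-2]$ and that $\Phi T_E\Phi^{-1}\simeq T_{\Phi(E)}$ for every autoequivalence $\Phi$ \cite{ST}, \cite[Chapter 8]{Hu}. Similarly, ${}^\tau T_E\simeq T_{{}^\tau E}$. Variants of the next lemma are well known.

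\begin{lemma}\label{recover}
Let $F$ be a spherical sheaf and $E$ a spherical object. If $T_F^q\simeq T_E^q$ for some $q\geq1$, then $E$ is isomorphic to a shift of $F$.
\end{lemma}
\begin{proof}
Finite direct sums of copies of $F$ are closed under kernels, cokernels and extensions. So the complexes whose cohomology sheaves are such sums form a thick subcategory. By \eqref{twist}, it contains the cone of the natural map $E\to T^q_F(E)$. This map is zero, since $T_F^q(E)\simeq E[-2q]$. Hence $E$ belongs to the subcategory.

Let $a\leq b$ be the lowest and the highest degree in which $E$ has cohomology. There is a non-zero map $\mathscr H^b(E)\to\mathscr H^a(E)$, and it gives a map $E\to E[a-b]$ that is non-zero on cohomology. So $a=b$. Since $\Hom(E,E)$ has dimension one, $\mathscr H^a(E)\simeq F$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
We start with (2). Suppose that the subgroup fixed by $\tau$ has finite index. For every spherical sheaf $F$, some positive power of $T_F$ is then fixed by $\tau$. By Lemma \ref{recover}, ${}^\tau F\simeq F$. So $\tau=1$ by Theorem \ref{A}.

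For (1), suppose that $\tau$ acts as conjugation by an autoequivalence $\Phi$. For every spherical sheaf $F$ we have $T_{{}^\tau F}\simeq T_{\Phi(F)}$. By Lemma \ref{recover}, $\Phi(F)$ is a shift of ${}^\tau F$. By Orlov's theorem \cite{Or}, $\Phi$ is given by a kernel, so it is defined over a finite extension $k'$ of $k$. Hence the actions of $\tau$ and of $G_{k'}$ on spherical sheaves commute. By Theorem \ref{A}, $\tau$ centralizes $G_{k'}$.

It is classical that this forces $\tau=1$; here is the argument. If $\tau\neq1$, enlarge $k'$ so that it is Galois over $\Q$ and $\tau$ acts non-trivially on it. Let $\mathfrak p$ be a prime of $k'$ above a completely split rational prime. Choose $b\in k'$ of valuation $1$ at $\mathfrak p$ and $0$ at $\tau^{-1}\mathfrak p$. Then $k'(\sqrt{b})\neq k'(\sqrt{\tau b})$. So conjugation by $\tau$ moves a subgroup of index two of $G_{k'}$, a contradiction.
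\end{proof}

\begin{thebibliography}{BCG}
\bibitem[AK]{AK} A.~Altman, S.~Kleiman, \emph{Compactifying the Picard scheme}, Adv. Math. 35 (1980), 50--112.
\bibitem[BCG]{BCG} I.~Bauer, F.~Catanese, F.~Grunewald, \emph{Faithful actions of the absolute Galois group on connected components of moduli spaces}, Invent. Math. 199 (2015), 859--888.
\bibitem[BB]{BB} A.~Bayer, T.~Bridgeland, \emph{Derived automorphism groups of K3 surfaces of Picard rank 1}, Duke Math. J. 166 (2017), 75--124.
\bibitem[Be]{Be} G.~V.~Belyi, \emph{On Galois extensions of a maximal cyclotomic field}, Izv. Akad. Nauk SSSR Ser. Mat. 43 (1979), 267--276.
\bibitem[Bl]{Bl} S.~Bloch, \emph{Semi-regularity and de Rham cohomology}, Invent. Math. 17 (1972), 51--66.
\bibitem[BO]{BO} A.~Bondal, D.~Orlov, \emph{Reconstruction of a variety from the derived category and groups of autoequivalences}, Compositio Math. 125 (2001), 327--344.
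\bibitem[Cl]{Cl} H.~Clemens, \emph{Homological equivalence, modulo algebraic equivalence, is not finitely generated}, Publ. Math. IH\'ES 58 (1983), 19--38.
\bibitem[De]{De} P.~Deligne, \emph{La conjecture de Weil II}, Publ. Math. IH\'ES 52 (1980), 137--252.
\bibitem[EV]{EV} R.~Easton, R.~Vakil, \emph{Absolute Galois acts faithfully on the components of the moduli space of surfaces: a Belyi-type theorem?}, Int. Math. Res. Not. (2007).
\bibitem[Ho]{Ho} R.~P.~Horja, \emph{Derived category automorphisms from mirror symmetry}, Duke Math. J. 127 (2005), 1--34.
\bibitem[Hu]{Hu} D.~Huybrechts, \emph{Fourier--Mukai transforms in algebraic geometry}, Oxford Univ. Press, 2006.
\bibitem[Li]{Li} D.~T.-B.~G.~Lilienfeldt, \emph{Heegner cycles in Griffiths groups of Kuga--Sato varieties}, arXiv:2107.06731.
\bibitem[Ma]{Ma} C.~Maclean, \emph{A second-order invariant of the Noether--Lefschetz locus and two applications}, Asian J. Math. 9 (2005), 373--399.
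\bibitem[Mn]{Mn} N.~E.~Mn\"ev, \emph{The universality theorems on the classification problem of configuration varieties and convex polytopes varieties}, Lecture Notes in Math. 1346, Springer, 1988, 527--543.
\bibitem[Or]{Or} D.~Orlov, \emph{Equivalences of derived categories and K3 surfaces}, J. Math. Sci. 84 (1997), 1361--1381.
\bibitem[Ro]{Ro} R.~Rouquier, \emph{Automorphismes, graduations et cat\'egories triangul\'ees}, J. Inst. Math. Jussieu 10 (2011), 713--751.
\bibitem[Sc]{Sc} C.~Schoen, \emph{Complex multiplication cycles on elliptic modular threefolds}, Duke Math. J. 53 (1986), 771--794.
\bibitem[ST]{ST} P.~Seidel, R.~Thomas, \emph{Braid group actions on derived categories of coherent sheaves}, Duke Math. J. 108 (2001), 37--108.
\bibitem[SS]{SS} A.~Shnidman, N.~Sweeting, \emph{Nonvanishing of modified diagonal classes via semistable reduction}, arXiv:2612.00336.
\bibitem[Th]{Th} R.~Thomas, \emph{A holomorphic Casson invariant for Calabi--Yau 3-folds, and bundles on K3 fibrations}, J. Differential Geom. 54 (2000), 367--438.
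\bibitem[To]{To} B.~Totaro, \emph{The integral Hodge conjecture for 3-folds of Kodaira dimension zero}, J. Inst. Math. Jussieu 20 (2021), 1697--1717.
\bibitem[Va]{Va} R.~Vakil, \emph{Murphy's law in algebraic geometry: badly-behaved deformation spaces}, Invent. Math. 164 (2006), 569--590.
\bibitem[V1]{V1} C.~Voisin, \emph{The Griffiths group of a general Calabi--Yau threefold is not finitely generated}, Duke Math. J. 102 (2000), 151--186.
\bibitem[V2]{V2} C.~Voisin, \emph{Hodge theory and complex algebraic geometry II}, Cambridge Univ. Press, 2003.
\bibitem[V3]{V3} C.~Voisin, \emph{On integral Hodge classes on uniruled or Calabi--Yau threefolds}, Moduli spaces and arithmetic geometry, Adv. Stud. Pure Math. 45, Math. Soc. Japan, 2006, 43--73.
\end{thebibliography}
\end{document}
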